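\documentclass[twocolumn,aps,prd]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\SIk}{{\rm m^5\,kg^{-1}\,s^{-2}}}
\newcommand{\TeV}{{\rm TeV}}
\newcommand{\cM}{{\mathcal M}}

\begin{document}

\title{Probing gravity at sub-attometer scales through collisions of the constituents of the proton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pressure inside the proton restricts the parameter $\kappa$ of Eddington-inspired Born-Infeld gravity to $|\kappa|\lesssim10^{-1}\,\SIk$, and Bhabha scattering gives about $4\times10^{-16}$ in the same units. We show that the tree-level two-to-two amplitudes of massless particles in this theory are exactly linear in $\kappa$. They coincide with those of the spin-2 contact interaction sought at the Large Hadron Collider as a signal of extra dimensions. We determine the normalization and the sign of this correspondence, finding that a positive $\kappa$ interferes destructively in diphoton production but constructively in quark-quark scattering. Published CMS limits then give $-1.3\times10^{-18}<\kappa/(\SIk)<3.0\times10^{-19}$, with each end at $95\%$ confidence level. This is about seventeen orders of magnitude stronger than the pressure bound, and about $300$ ($\kappa<0$) and $1300$ ($\kappa>0$) times stronger than the best previous limit known to us. The result extends to the Ricci-squared term of any Ricci-based metric-affine theory.
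\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intr}

A theory of gravity may agree with general relativity in vacuum and still depart from it inside dense matter. The best studied example is Eddington-inspired Born-Infeld (EiBI) gravity \cite{Vollick,Banados} (see \cite{Review} for a review), in which the departures are controlled by the product of a constant $\kappa$ and the energy-momentum tensor. Limits on $\kappa$ have been obtained from neutron stars \cite{Pani} and atomic nuclei \cite{Nuclei}. In \cite{Avelino}, Avelino used the measured quark pressure in the proton \cite{Burkert} to obtain $|\kappa|\lesssim10^{-1}\,\SIk$, and proposed to improve on this with the moments of the pressure distribution. That approach has since been revisited with generalized parton distributions \cite{GPD}.

Scattering experiments are more sensitive. Their results are usually expressed through an energy scale $\Lambda_Q=|\kappa|^{-1/4}$. Delhom, Olmo and Ronco found $\Lambda_Q\gtrsim1\,\TeV$ from Bhabha scattering \cite{Latorre}, which is the strongest derived limit known to us. Weaker limits follow from Compton \cite{Delhom} and light-by-light \cite{LbL} scattering, and Higgs signal strengths have also been considered \cite{Ilisie}. The authors of \cite{LbL} offered $\Lambda_Q\gtrsim1$--$10\,\TeV$ as an educated guess for what the Large Hadron Collider (LHC) should imply, without deriving it for any process.

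Here we derive such a limit. It is known that EiBI gravity can be rewritten as general relativity with additional matter interactions \cite{Delsate,Delhom,Maxwell}, the leading one being quadratic in the energy-momentum tensor \cite{Morone,Brizio}. Our observation is that, for massless particles, this interaction is the operator used to describe virtual graviton exchange in models with large extra dimensions \cite{ADD,GRW,Hewett}. Existing searches for that operator therefore apply to EiBI gravity with no change in their signal shapes or acceptances. The data and their statistical analysis are due to the CMS Collaboration \cite{CMSgg,CMSjj}. What we add is the correspondence, its sign in each channel, a study of its range of validity, and the resulting bounds.

Section \ref{sec:lhc} states the experimental results that we use. In Sec. \ref{sec:eibi} we obtain the EiBI contact interaction and show that it is the only correction to four-particle tree amplitudes. In Sec. \ref{sec:bounds} we compute those amplitudes, derive the limits on $\kappa$, and return to the interior of the proton. Section \ref{sec:conc} contains our conclusions.

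The signature is $(-,+,+,+)$, we set $\hbar=c=1$, and $M=(8\pi G)^{-1/2}=2.4\times10^{15}\,\TeV$. The constant $\kappa$ is an inverse energy density, and its value in SI units includes a factor $c^4$, as in \cite{Avelino}. Since $1\,\TeV^4=2.085\times10^{49}\,{\rm Pa}$,
\be
1\,\TeV^{-4}=3.87\times10^{-16}\,\SIk\,. \label{units}
\ee

\section{Spin-2 contact interactions at the LHC}
\label{sec:lhc}

Searches for virtual graviton exchange test the Lagrangian
\be
{\cal L}=\pm\frac{4}{M_T^4}\left(T^{\mu\nu}T_{\mu\nu}-\zeta\,T^2\right)\,, \label{ADD}
\ee
where $T^{\mu\nu}$ is the Standard Model energy-momentum tensor and $T$ is its trace (see Eq. (2) of \cite{Franceschini}). The constant $\zeta$ plays no role for massless particles. The scale $M_T$ is that of Hewett \cite{Hewett}. The scale of Giudice, Rattazzi and Wells \cite{GRW} is given by $\Lambda_T^4=\pi M_T^4/2$.

We shall use two results, both at $95\%$ confidence level and based on $138\,{\rm fb}^{-1}$ of proton-proton collisions at $13\,\TeV$.

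The first comes from the diphoton mass spectrum above $0.5\,\TeV$ (Table 1 of \cite{CMSgg}). The observed limits are
\begin{align}
\Lambda_T&>9.3\,\TeV &&\text{(positive interference)}\,, \label{ggplus}\\
M_T&>7.1\,\TeV &&\text{(negative interference)}\,. \label{ggminus}
\end{align}
The signal is computed at leading order and is truncated at a diphoton mass equal to the scale being tested.

The second comes from dijet angular distributions at masses above $2.4\,\TeV$ \cite{CMSjj}, the highest observed mass being $8.3\,\TeV$. The limit is
\be
\Lambda_T>13.4\,\TeV\,. \label{jj}
\ee
The signal is again computed at leading order, and it includes the interference with quantum chromodynamics (QCD). It is described in \cite{CMSjj} as a nonresonant enhancement of dijet production.

The sign of the operator is not used uniformly in this literature. For example, the sum over graviton propagators in Eq. (11) of \cite{Franceschini} is negative at low energies, but is parametrized as $8/M_T^4$. We shall therefore identify the sign in each channel by its physical effect on the event rate.

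\section{Effective contact interaction in EiBI gravity}
\label{sec:eibi}

We write the EiBI action as
\be
S=\frac1\kappa\int d^4x\left[\sqrt{|\det(g_{\mu\nu}+\kappa M^2R_{\mu\nu})|}-\sqrt{|g|}\right]+S_M\,, \label{action}
\ee
where $R_{\mu\nu}$ is the symmetric Ricci tensor of an independent connection $\Gamma$. The matter action $S_M[g,\psi]$ is that of the Standard Model, minimally coupled to $g_{\mu\nu}$ and with zero vacuum energy. Fermions are coupled through the spin connection of $g_{\mu\nu}$. Coupling them to $\Gamma$ would only add torsion terms suppressed by $M^{-2}$ \cite{Delhom}.

Following \cite{Delsate}, introduce a second metric $q_{\mu\nu}$ and consider
\begin{align}
S'={}&\frac{M^2}{2}\int d^4x\sqrt{|q|}\,q^{\mu\nu}R_{\mu\nu}+S_M[g,\psi]\nonumber\\
&+\frac1{2\kappa}\int d^4x\left[\sqrt{|q|}\,(q^{\mu\nu}g_{\mu\nu}-2)-2\sqrt{|g|}\right]. \label{bimetric}
\end{align}
The equation for $q_{\mu\nu}$ is algebraic, with solution $q_{\mu\nu}=g_{\mu\nu}+\kappa M^2R_{\mu\nu}$. Substituting it in Eq. \eqref{bimetric} returns Eq. \eqref{action}, so the two actions are equivalent. Varying $S'$ with respect to $g_{\mu\nu}$ gives
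\be
\sqrt{|q|}\,q^{\mu\nu}=\sqrt{|g|}\,(g^{\mu\nu}-\kappa T^{\mu\nu})\,. \label{geq}
\ee
This is the field equation used in \cite{Avelino}, so our $\kappa$ is the same parameter, with the same sign. Varying with respect to $\Gamma$ makes it the Levi-Civita connection of $q_{\mu\nu}$, up to an irrelevant projective mode. The first term of $S'$ is then the Einstein-Hilbert action, and $g_{\mu\nu}$ is an auxiliary field.

\subsection{Flat-space limit of EiBI gravity}

Fluctuations of $q_{\mu\nu}$ are ordinary gravitons. At a center-of-mass energy $\sqrt s$ and a fixed angle they give amplitudes of order $s/M^2$, to be compared with the amplitudes of order $\kappa s^2$ found below. The ratio is less than $10^{-26}$ at the energies and couplings of interest, so we set $q_{\mu\nu}=\eta_{\mu\nu}$.

Let $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$ and $h=h^\mu{}_\mu$. Using
\be
\sqrt{|g|}=1+\tfrac12h+\tfrac18h^2-\tfrac14h_{\mu\nu}h^{\mu\nu}+O(h^3)\,,
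\ee
the Lagrangian becomes
\be
{\cal L}={\cal L}_{\rm SM}+\frac1{4\kappa}\left(h_{\mu\nu}h^{\mu\nu}-\tfrac12h^2\right)+\frac12h_{\mu\nu}T^{\mu\nu}+\dots \label{Lh}
\ee
From here on $T^{\mu\nu}$ is the symmetric tensor of the Standard Model in flat space. The omitted terms are of two kinds: self-interactions $\kappa^{-1}h^n$ with $n\ge3$, and couplings of two or more factors of $h_{\mu\nu}$ to matter. The leading solution is
\be
h_{\mu\nu}=-\kappa\left(T_{\mu\nu}-\tfrac12T\eta_{\mu\nu}\right)\,,
\ee
and eliminating $h_{\mu\nu}$ gives the interaction
\be
{\cal L}_\kappa=-\frac\kappa4\left(T^{\mu\nu}T_{\mu\nu}-\frac12T^2\right)\,. \label{Lkappa}
\ee

The omitted terms do not affect four-particle tree amplitudes. To see this, note that eliminating $h_{\mu\nu}$ to all orders amounts to summing tree graphs whose internal lines are propagators of $h_{\mu\nu}$, each proportional to $\kappa$. A graph with $m$ matter vertices and $v$ self-interaction vertices has $m+v-1$ such lines, so it is of order $\kappa^{m+v-1}\kappa^{-v}=\kappa^{m-1}$. Each matter vertex contains at least two matter fields, because the vacuum energy vanishes and the Higgs field is expanded about the minimum of its potential. An interaction of order $\kappa^n$ therefore has at least $2n+2$ legs.

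Now, a connected tree diagram with four external particles, whose vertices have $k_i\ge3$ legs, satisfies $\sum_i(k_i-2)=2$. It is thus either a Standard Model diagram or a single vertex of order $\kappa$. Hence
\be
\cM=\cM_{\rm SM}+\cM_\kappa \label{exact}
\ee
holds exactly at tree level, where $\cM_\kappa$ is the matrix element of Eq. \eqref{Lkappa}. In particular, the term of order $\kappa^2$ in a tree-level cross section receives no contribution from higher orders of the expansion.

The tree-level matrix elements of $T$ vanish for on-shell massless fermions and gauge bosons. For these particles Eqs. \eqref{ADD} and \eqref{Lkappa} give the same amplitudes if
\be
|\kappa|=\frac{16}{M_T^4}=\frac{8\pi}{\Lambda_T^4}\,. \label{dictionary}
\ee

Two known results check the sign and normalization of Eq. \eqref{Lkappa}. For dust of density $\rho$ it adds an energy density $\kappa\rho^2/8$, and thus a pressure $\kappa\rho^2/8$, which is the Newtonian effective pressure of \cite{Avelino}. For a Maxwell field it equals $-\kappa[(F_{\mu\nu}F^{\mu\nu})^2+(F_{\mu\nu}\tilde F^{\mu\nu})^2]/16$. This is the quartic term of Born-Infeld electrodynamics with mass scale $M_{\rm BI}$ for $\kappa=-1/(2M_{\rm BI}^4)$, in agreement with \cite{Maxwell,LbL}.

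\subsection{Other Ricci-based theories}

Consider a Palatini Lagrangian $M^2\sqrt{|g|}\,f/2$, with $f$ analytic and
\be
f=R+M^2\left(aR^2+bR_{\mu\nu}R^{\mu\nu}\right)+O(R_{\mu\nu}^3)\,.
\ee
In such a theory the metric defined by $\sqrt{|q|}\,q^{\mu\nu}=\sqrt{|g|}\,\partial f/\partial R_{\mu\nu}$ obeys Einstein equations with a modified source, and $g_{\mu\nu}$ is an algebraic function of $q_{\mu\nu}$ and $T_{\mu\nu}$ \cite{Review,Delhom}. Setting $q_{\mu\nu}=\eta_{\mu\nu}$ in this definition, and using the lowest-order field equation $M^2R_{\mu\nu}=T_{\mu\nu}-T\eta_{\mu\nu}/2$, we find
\be
h_{\mu\nu}=2b\,T_{\mu\nu}+2a\,T\eta_{\mu\nu}+O(T_{\mu\nu}^2)\,.
\ee
Up to cubic order in the fields, the matter equations in this metric are those generated by the interaction $(b\,T^{\mu\nu}T_{\mu\nu}+aT^2)/2$. That order determines the four-particle tree amplitudes. The collider limits below therefore apply with $\kappa$ replaced by $-2b$, independently of $a$ and of the higher terms in $f$. EiBI gravity has $a=\kappa/4$ and $b=-\kappa/2$.

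\section{Sub-attometer constraints on gravity}
\label{sec:bounds}

To relate the sign of $\kappa$ to the signals of Sec. \ref{sec:lhc} we need the amplitudes explicitly. Their dependence on the angle is familiar from graviton exchange \cite{GRW}, and we rederive it to keep track of the signs.

Consider elastic scattering of two distinct massless particles, $A$ and $B$, through an angle $\theta$ in the center-of-mass frame. Let $x=\cos(\theta/2)$ and $y=\sin(\theta/2)$, so that $t=-sy^2$ and $u=-sx^2$. The sum $P$ of the initial and final momenta of each particle, and the associated spinor current $J^\mu=\bar u(p')\gamma^\mu u(p)$, are
\begin{align}
P_{A,B}&=\sqrt s\,(1,\ \pm xy,\ 0,\ \pm x^2)\,,\\
J_{A,B}&=\sqrt s\,(x,\ \pm y,\ i\sigma_{A,B}\,y,\ \pm x)\,,
\end{align}
where the upper signs refer to $A$ and $\sigma_{A,B}=\pm1$ are the signs of the helicities. The energy-momentum tensor conserves helicity, and its matrix elements are
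\be
T^{\mu\nu}_f=\tfrac14(J^\mu P^\nu+J^\nu P^\mu)\,,\qquad T^{\mu\nu}_V=\tfrac12J^\mu J^\nu\,,
\ee
for a fermion and for a gauge boson. The second form follows because the Maxwell tensor is the product of the self-dual and anti-self-dual field strengths. Both reduce to $2p^\mu p^\nu$ at $\theta=0$.

The required products are $P_A\cdot P_B=u-s$ and $J_A\cdot P_B=J_B\cdot P_A=-2\sqrt{-su}$, together with $J_A\cdot J_B=-2s$ for equal helicities and $J_A\cdot J_B=2u$ for opposite ones. Equation \eqref{Lkappa} then gives
\be
\cM_\kappa=-\frac\kappa2\,W\,,\qquad W=T_A^{\mu\nu}T_{B\,\mu\nu}\,,
\ee
with $W$ equal to
\be
\begin{array}{c|cc}
 & \sigma_A=\sigma_B & \sigma_A=-\sigma_B\\ \hline
ff' & \ s(s-3u)/4\ & \ u(u-3s)/4\ \\
fV & s\sqrt{-su} & -u\sqrt{-su}\\
VV' & s^2 & u^2
\end{array} \label{W}
\ee
The forward amplitude is $-\kappa s^2/2$ in every case, so a positive $\kappa$ is repulsive.

\subsection{Diphoton production}

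For a fermion of charge $eQ$, the Compton amplitudes are $-2e^2Q^2\sqrt{-s/u}$ for equal helicities and $-2e^2Q^2\sqrt{-u/s}$ for opposite ones. Their common forward value, $-2e^2Q^2$, has the sign of the Thomson amplitude. By Eq. \eqref{W}, both are multiplied in EiBI gravity by $1-\kappa su/(4e^2Q^2)$. Crossing $s\leftrightarrow t$, we obtain
\be
\frac{d\sigma(q\bar q\to\gamma\gamma)}{d\sigma_{\rm SM}(q\bar q\to\gamma\gamma)}=\left(1-\frac{\kappa\,tu}{4e^2Q^2}\right)^2. \label{qqgg}
\ee
The process $gg\to\gamma\gamma$ has no Standard Model tree amplitude. Its squared amplitude, averaged over initial spins and colors, is $\kappa^2(t^4+u^4)/64$, which is even in $\kappa$.

Since $tu>0$, the interference is positive for $\kappa<0$ and negative for $\kappa>0$. Equations \eqref{ggplus}, \eqref{ggminus} and \eqref{dictionary} thus give $-8\pi/(9.3\,\TeV)^4<\kappa<16/(7.1\,\TeV)^4$, that is,
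\be
-3.4\times10^{-3}<\kappa\,\TeV^4<6.3\times10^{-3}\,. \label{boundgg}
\ee
Both signs were tested by CMS, so the consequence
\be
|\kappa|<2.4\times10^{-18}\,\SIk \label{robust}
\ee
holds however those signs are labeled.

\subsection{Dijet production}

At the highest masses the signal is dominated by the scattering of two up quarks \cite{Franceschini}. Let $g_s$ be the strong coupling and $t^a$ the color generators. For identical quarks of equal helicity, with colors $ij\to kl$,
\begin{align}
\cM={}&2g_s^2\frac st\,t^a_{ki}t^a_{lj}-\frac\kappa8s(s-3u)\,\delta_{ki}\delta_{lj}\nonumber\\
&+(t\leftrightarrow u,\ k\leftrightarrow l)\,. \label{uuamp}
\end{align}
The sign of the first term is fixed by the repulsion of like charges. The relative sign of the exchange term is the same as in M{\o}ller scattering.

For opposite helicities the direct and exchange amplitudes have different final states. They give no term linear in $\kappa$, because ${\rm tr}\,t^a=0$. In Eq. \eqref{uuamp}, gluon exchange in one channel interferes with the contact term in the other, with color average ${\rm tr}(t^at^a)/9=4/9$. The two contact terms interfere with color average $1/3$. Averaging also over helicities gives
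\be
\overline{|\cM|^2}=\overline{|\cM_{\rm QCD}|^2}+\frac{\kappa g_s^2s^2}{9}\left(6+\frac{s^2}{tu}\right)+\frac{\kappa^2}{128}K\,, \label{uu}
\ee
where
\begin{align}
K={}&s^2\left[(s-3u)^2+(s-3t)^2+\tfrac23(s-3u)(s-3t)\right]\nonumber\\
&+u^2(u-3s)^2+t^2(t-3s)^2\,.
\end{align}
The interference has the sign of $\kappa$ at every angle, which is opposite to its sign in Eq. \eqref{qqgg}.

The other channels with a valence quark and no antiquark support this conclusion. Quarks of different flavors have no interference term. In $qg\to qg$ the color-singlet part of the QCD amplitude is the Compton amplitude with $e^2Q^2$ replaced by $g_s^2/6$. The interference is therefore $\kappa g_s^2(s^2+u^2)/6$, which again has the sign of $\kappa$.

At $\theta=\pi/2$ one has $\overline{|\cM_{\rm QCD}|^2}=88g_s^4/27$ and $K=547s^4/24$. Equation \eqref{uu} becomes
\be
\frac{d\sigma(uu\to uu)}{d\sigma_{\rm QCD}(uu\to uu)}=1+0.341\,w+0.0546\,w^2\,, \label{ratio}
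\ee
with $w=\kappa s^2/g_s^2$. This is an excess for all $w>0$ and a deficit for $-6.2<w<0$.

The limit \eqref{jj} corresponds to $|\kappa|=7.8\times10^{-4}\,\TeV^{-4}$. Taking $g_s^2/(4\pi)\simeq0.075$, a negative $\kappa$ of this size would deplete the dominant channel at all masses below $9\,\TeV$, and so over the whole observed range. At $\sqrt s=6\,\TeV$, for example, Eq. \eqref{ratio} gives $-30\%$ for negative $\kappa$ and $+43\%$ for positive $\kappa$. The enhancement tested in \cite{CMSjj} therefore corresponds to $\kappa>0$, and
\be
\kappa<7.8\times10^{-4}\,\TeV^{-4}\,. \label{boundjj}
\ee
This assignment of the sign relies on the description of the signal given in \cite{CMSjj}, since we have not regenerated it. Equations \eqref{boundgg} and \eqref{robust} are independent of it.

Combining Eqs. \eqref{units}, \eqref{boundgg} and \eqref{boundjj}, we arrive at our main result,
\be
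-1.3\times10^{-18}<\frac{\kappa}{\SIk}<3.0\times10^{-19}\,, \label{main}
\ee
where each end is a separate $95\%$ confidence limit. For the squared length $\kappa M^2$ that multiplies the curvature in Eq. \eqref{action}, it reads
\be
-7.8\times10^{-10}\,{\rm m^2}<\kappa M^2<1.8\times10^{-10}\,{\rm m^2}\,.
\ee

\begin{table}[t]
\caption{Lower limits on $\Lambda_Q=|\kappa|^{-1/4}$, in TeV, and upper limits on $|\kappa|$, in $\SIk$. The columns are related by Eq. \eqref{units}. The first four rows are approximate, and conventions for $\kappa$ differ by a factor of two among the references.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Probe & $\Lambda_Q$ & $|\kappa|$\\ \hline
Proton pressure \cite{Avelino} & $2.5\times10^{-4}$ & $10^{-1}$\\
Atomic nuclei \cite{Nuclei} & $8\times10^{-4}$ & $10^{-3}$\\
Light-by-light \cite{LbL} & $0.12$ & $2\times10^{-12}$\\
Bhabha \cite{Latorre} & $1$ & $4\times10^{-16}$\\ \hline
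Diphotons, $\kappa>0$ & $3.55$ & $2.4\times10^{-18}$\\
Diphotons, $\kappa<0$ & $4.15$ & $1.3\times10^{-18}$\\
Dijets, $\kappa>0$ & $5.98$ & $3.0\times10^{-19}$
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{tab} compares these limits with earlier ones. Relative to $\Lambda_Q=1\,\TeV$, the gain in $|\kappa|$ is a factor of about $300$ for $\kappa<0$ and $1300$ for $\kappa>0$. Diphotons alone give a factor of at least $150$ for either sign.

Two smaller numbers in the literature call for comment. A preprint version of \cite{LbL} converts $\Lambda_Q=120\,{\rm GeV}$ into $4\times10^{-24}\,\SIk$. The formula stated there, $|\kappa|=2c^7\hbar^3\Lambda_Q^{-4}$, in fact evaluates to $3.7\times10^{-12}\,\SIk$. Likewise, the value $10^{-26}\,\SIk$ in a preprint version of \cite{Delhom} would require $\Lambda_Q>400\,\TeV$, whereas the underlying Compton limit is of the same order as the light-by-light one \cite{LbL}. We have therefore based the comparison on the energy scales that these works derive.

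\subsection{Range of validity}

The use of tree amplitudes in EiBI gravity was questioned in \cite{Avelino}. Partial-wave unitarity shows at what energy they cease to be reliable. As for ordinary gravity \cite{Han}, the relevant wave has angular momentum $j=2$, in which all particle species contribute coherently.

Crossing $s\leftrightarrow t$ in the last column of Eq. \eqref{W} gives the annihilation amplitudes. In terms of Wigner functions, and up to phases, $W$ equals $s^2d^2_{11}/4$ for $f\bar f\to f'\bar f'$, $s^2d^2_{21}/2$ for $f\bar f\to VV$, and $s^2d^2_{22}$ for $VV\to V'V'$. With $\cM=16\pi\sum_j(2j+1)a_jd^j$, the matrix of $j=2$ amplitudes is
\be
(a_2)_{AB}=-\frac{\kappa s^2}{640\pi}\,v_Av_B\,,
\ee
where $v_A=1$ for a Weyl fermion and $v_A=2$ for a gauge boson. The $45$ fermions and $12$ gauge bosons give $\sum v_A^2=93$, and the Higgs doublet adds $4/3$ \cite{Han}. Crossed channels add $1/4$ to the diagonal entry of each fermion and $4$ to that of each gauge boson. The largest eigenvalue thus has modulus $N|\kappa|s^2/(640\pi)$, with $94<N<99$. It reaches the unitarity limit $1/2$ at
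\be
E_U=\left(\frac{320\pi}{N|\kappa|}\right)^{1/4}\simeq1.8\,\Lambda_Q\,. \label{EU}
\ee

At the upper end of Eq. \eqref{main}, $E_U\simeq11\,\TeV$, which exceeds the mass of every observed dijet. At the two ends of Eq. \eqref{boundgg}, $E_U\simeq7.5$ and $6.4\,\TeV$. Both values are well above $3.5\,\TeV$, where the last diphoton bin begins.

The diphoton signal used by CMS does contain a tail between $E_U$ and its truncation point. The tail is suppressed by the steeply falling parton luminosities, but we have not computed its size. For $\kappa<0$ the excess in each bin grows at least linearly with $|\kappa|$. Removing a fraction $\epsilon$ of it can therefore be compensated by increasing $|\kappa|$ by a factor of at most $1/(1-\epsilon)$.

One may also ask whether a much larger $|\kappa|$ could escape detection by making the theory strongly coupled. At $\sqrt s=E_U/2$ the largest partial wave is only $1/32$, while $|\kappa|s^2\simeq0.65$ whatever the value of $\kappa$. At $\theta=\pi/2$, Eq. \eqref{qqgg} then changes the $u\bar u\to\gamma\gamma$ amplitude by about $90\%$, and Eq. \eqref{ratio} changes the $uu\to uu$ rate by about $20$--$25\%$. A large distortion thus appears while the theory is still weakly coupled. For $|\kappa|$ between our limits and about $10\,\TeV^{-4}$, it would lie between $0.5$ and $5.5\,\TeV$, within the measured spectra. Beyond this range the LEP limit $M_T>1.17\,\TeV$, valid for either sign \cite{Franceschini}, takes over and gives $|\kappa|\lesssim8.5\,\TeV^{-4}$ from collisions at about $0.2\,\TeV$. This is an estimate rather than a statistical exclusion, but it indicates that no window is left open.

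Finally, like the earlier scattering bounds, ours assume that the matter action is that of the Standard Model. Independent higher-dimensional operators, including those which loops may induce \cite{Giudice}, could be tuned to cancel Eq. \eqref{Lkappa} \cite{LbL}. In that case the limits would constrain the total coefficient of the operator.

\subsection{Consequences for the pressure inside the proton}

Equation \eqref{main} implies $|\kappa|^{-1}>6\times10^{51}\,{\rm Pa}$. For a static spherical source with radial pressure $p_r$, tangential pressure $p_\perp$ and mean pressure $p$, the effective gravitational pressure is, to first order in $\kappa$ \cite{Avelino},
\be
p_G=\kappa\left[p^2+\tfrac18(\rho+p)^2+\tfrac16(p_r-p_\perp)^2\right]\,.
\ee
The dominant energy condition, $|p_r|,|p_\perp|\le\rho$, gives $|p_G|\le\frac{13}{6}|\kappa|\rho^2$. For energy densities up to $10^{36}\,{\rm J\,m^{-3}}$, which covers protons, nuclei and neutron stars, it follows that
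\be
|p_G|/\rho<4\times10^{-16}\,.
\ee

The refinement proposed in \cite{Avelino} is $|\kappa|\le|\xi|/\langle p^2\rangle^{1/2}$, where $\xi=\langle p\rangle/\langle p^2\rangle^{1/2}$ and the brackets denote volume averages over the proton. Since $\langle p^2\rangle^{1/2}$ cannot exceed the peak pressure of about $10^{35}\,{\rm Pa}$ \cite{Burkert}, it would match Eq. \eqref{main} only with a measurement showing that $|\xi|\lesssim2\times10^{-17}$.

\section{Conclusions}
\label{sec:conc}

We have shown that, at tree level, two-to-two scattering of massless particles in EiBI gravity is described exactly by the spin-2 contact interaction of extra-dimensional searches, with $|\kappa|=8\pi/\Lambda_T^4$. A positive $\kappa$ interferes destructively in $q\bar q\to\gamma\gamma$ and constructively in $uu\to uu$, so that diphoton and dijet data give the best limits on opposite signs. Together they confine $\kappa$ to the interval in Eq. \eqref{main}, improving on the proton pressure bound by about seventeen orders of magnitude and on the Bhabha bound by two to three. The same interval holds for $-2b$ in any Ricci-based theory. Under the assumptions stated above, the effective pressure of EiBI gravity is negligible in hadrons and stars. The most direct way to tighten the remaining, negative, side would be a dijet analysis with destructive interference.

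\end{document}
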